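\documentclass[pra,twocolumn,amsmath,amssymb,floatfix]{revtex4-1}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\bracket}[2]{\langle #1\vert #2\rangle}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title{A controlled-phase gate on Rydberg atoms below the two-atom loss limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a controlled-Z gate on two atoms whose Rydberg state decays at a rate $\Gamma$ and is driven directly with a Rabi frequency of at most $\Omega$. A globally driven, blockaded pair has an error of at least $2.93\,\Gamma/\Omega$. We remove this limit with a third atom, which controls the adiabatic light shift of the two qubits, is checked for loss during the gate, and is replaced if it decays. No run is discarded, and the error is $O(\Gamma/V+\Gamma^2/\Omega^2)$, where $V$ is the interaction energy. For $\Omega^2\gg\Gamma V$ the error reaches $2\Gamma/V$, which we prove optimal to leading order. We also prove that no two-atom protocol avoids an error of order $\Gamma/\Omega$, and discuss atomic motion and other experimental constraints.
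\end{abstract}

\maketitle

\section{Introduction}

The Rydberg blockade \cite{Jaksch} has become the standard means of entangling neutral atoms. M\"uller \emph{et al.} \cite{Mueller} optimised an adiabatic controlled-Z (\textsc{cz}) gate in which both atoms see the same lasers. They found a fidelity of about 98\%, limited by loss and lowered further by atomic motion. Faster pulses have since been designed \cite{Levine,Jandura}, and measured errors now approach $10^{-3}$, with loss still a leading contribution \cite{Evered}.

Pulse shaping has little more to offer against Rydberg decay. For an exact, globally driven gate in perfect blockade, Zhao \emph{et al.} \cite{Zhao} certified that the least first-order loss lies between $2.9312\,\Gamma/\Omega$ and $2.9359\,\Gamma/\Omega$. For two coherently driven atoms with an energy shift $V$, Doultsinos \emph{et al.} \cite{Doultsinos} proved the bound $(1+\pi/2)\Gamma/V$ at any laser power. For an exchange interaction with eigenvalues $\pm V$ the bound is $\pi\Gamma/2V$ \cite{Norrell}. These smaller errors have been approached only with $\Omega\gtrsim V$, whereas blockade experiments have $\Omega\ll V$.

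In this paper we keep the adiabatic, global drive of the two qubits and add one helper atom that can be measured. We will show that the gate error is then
\begin{equation}\label{eq:res1}
\epsilon=O\!\left(\frac{\Gamma}{V}+\frac{\Gamma^2}{\Omega^2}\right),
\end{equation}
so that in perfect blockade it is quadratic rather than linear in $\Gamma/\Omega$. The least error over all protocols with such a helper is
\begin{equation}\label{eq:res2}
\epsilon_{\min}=\bigl(2+o(1)\bigr)\frac{\Gamma}{V}
\quad\text{as}\quad \frac{\Gamma}{V}\to0,\ \ \frac{\Omega^2}{\Gamma V}\to\infty .
\end{equation}
This lies below the two-atom bound of \cite{Doultsinos}, and is reached with $\Omega\ll V$. Both results need single-photon excitation of the qubits. They do not reduce the scattering from the intermediate level in the two-photon setup of \cite{Mueller}.

Several ingredients of the gate are known. These are gates driven by measuring an ancilla \cite{Anders}, repetition until success \cite{Lim}, mid-circuit checks for Rydberg decay \cite{Wu}, and the use of one Rydberg atom to switch the optical response of others \cite{Mesoscopic}. Weak dressing has been used to lower the loss of a qubit \cite{Motzoi}. The idea that a detected ancilla error should leave a known unitary on the data comes from circuit QED \cite{Reinhold,Ma}. An auxiliary atom also improves the error scaling of cavity gates, although those gates are heralded \cite{Borregaard}. Le \emph{et al.} \cite{Le} recently proposed a short-lived Rydberg mediator that acts by scattering its electron off the data atoms, which must be brought within the electron cloud. Our gate uses only the long-range interaction.

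In Sec.~\ref{sec:gate} we describe the system and construct the gate. In Sec.~\ref{sec:opt} we calculate its error, optimise it, and derive the lower bounds. Section~\ref{sec:exp} deals with motion, typical parameters and the demands on an experiment, and Sec.~\ref{sec:conc} concludes.

\section{Controlled phase gate}\label{sec:gate}

\subsection{Gate definition}

The target is $\mathrm{CZ}=\mathrm{diag}(1,1,1,-1)$ on two data atoms $A$ and $B$. Let each be maximally entangled with a reference qubit, $A'$ or $B'$, and let $\ket{\Phi}$ be the state that the ideal gate produces. The fidelity $F$ is the probability of finding $\ket{\Phi}$ at the end, averaged over all measurement records, and the error is $\epsilon=1-F$. For a diagonal gate this is the fidelity used in \cite{Mueller}. When loss is the only error, it agrees to first order with the input-averaged loss used in \cite{Zhao}.

\subsection{Blockaded Rydberg atoms}

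The data atoms and the helper $H$ each have long-lived levels $\ket0$, $\ket1$ and a Rydberg level $\ket r$. For Eq.~\eqref{eq:res2} the data atoms also use a third long-lived level $\ket a$. The level $\ket r$ decays at the rate $\Gamma$ into a sink, which is not driven and does not interact. An excited helper shifts the Rydberg level of each data atom by $V>0$, and $V=\infty$ is perfect blockade. The interaction between $A$ and $B$ is neglected until Sec.~\ref{sec:limits}.

Besides driving $\ket1\leftrightarrow\ket r$ with Rabi frequency at most $\Omega$, we allow the following operations, taken to be instantaneous and free of error:
\begin{itemize}
\item single-atom rotations and measurements on the levels other than $\ket r$, including a \emph{check} of whether the helper is in the sink;
\item \emph{discarding} a level, which moves its population to the sink;
\item replacing the helper by a fresh atom.
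\end{itemize}
Any operation may depend on earlier results. A data atom that enters the sink is never replaced, and counts fully as an error.

\subsection{Gate operation in outline}

The helper starts in $(\ket0+\ket1)/\sqrt2$, and we call the two components branch 0 and branch 1. It is in the Rydberg state in branch 1 while a far-detuned laser illuminates the data atoms. Their light shifts therefore differ between the branches. We let the difference build up to $Z\otimes Z$, and then measure the helper with the bras $(\bra0\pm i\bra1)/\sqrt2$. The data undergo
\begin{equation}\label{eq:zz}
\frac{1\pm iZ\otimes Z}{\sqrt2}=e^{\pm i\pi/4}\,\mathrm{diag}(1,\mp i,\mp i,1).
\end{equation}
Applying $\mathrm{diag}(1,\pm i)$ to each atom completes the \textsc{cz} gate.

The data atoms are only virtually excited, so their loss falls as the detuning grows. The gate also slows down, and the helper becomes likely to decay. Its decay, however, reveals only the branch, and within one branch the data have undergone only single-atom rotations. If we know roughly when the decay happened, we can undo these rotations and start again.

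\subsection{Hamiltonian}

With $\hbar=1$ and $n_j=\ket r\bra r_j$, the evolution between decays is generated by
\begin{align}
\hat H={}&\sum_{j=A,B,H}\Bigl[\tfrac12\Omega_j(t)\ket1\bra r_j+\mathrm{H.c.}\Bigr]+V(n_A+n_B)n_H\nonumber\\
&+\sum_{j=A,B,H}\bigl(\Delta_j+\delta_j-\tfrac i2\Gamma\bigr)n_j .
\end{align}
Here $\delta_j$ is an unknown, constant Doppler shift. The helper is driven on resonance, $\Delta_H=0$. The data atoms share a detuning $\Delta>0$ and a pulse
\begin{equation}
\Omega_D(t)=\Omega\sin^2(\pi t/\tau),\qquad 0\le t\le\tau .
\end{equation}
We define $I(t)=\frac14\int_0^t\Omega_D^2\ud t'$ and
\begin{equation}\label{eq:Lambda}
\frac1\Lambda=\frac1\Delta-\frac1{\Delta+V},\qquad \theta=\frac{I(\tau)}{\Lambda}=\frac{3\Omega^2\tau}{32\Lambda}.
\end{equation}
The angle $\theta$ will be the difference between the phases in the two branches. Any $\Lambda>0$ and $\theta>0$ can be set through $\Delta$ and $\tau$.

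We work in the limit $\mu=\Gamma/\Omega\to0$, with fixed positive constants $k,v,c,d$ and
\begin{gather}
\Lambda=\frac{\Omega^2}{k\Gamma},\qquad V\ge v\frac{\Omega^2}{\Gamma},\nonumber\\
\tfrac12c\mu\le\theta\le c\mu,\qquad |\delta_j|\le d\sqrt{\Gamma\Omega}.\label{eq:regime}
\end{gather}
Equation~\eqref{eq:Lambda} gives $\min(\Lambda/2,V)\le\Delta\le\Lambda$. Hence $\Omega/\Delta$ is of order $\mu$, and $\Omega\tau$ is of order one. All remainders below are uniform in $V$.

\subsection{Effective two-level dynamics}\label{sec:pulse}

Consider one data atom that starts a pulse in $\ket1$, and use units with $\Omega=1$. Its detuning is $D=\Delta+\delta_j$, or $D=\Delta+V+\delta_j$ if the helper is excited. Write $\tilde D=D-i\Gamma/2$ and let $c_1,c_r$ be the amplitudes. The departure from adiabatic following is $u=c_r+\Omega_Dc_1/2\tilde D$, and the Schr\"odinger equation becomes
\begin{align}
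\dot u&=-i\tilde Du+\frac1{2\tilde D}\frac{\ud}{\ud t}(\Omega_Dc_1),\label{eq:u}\\
\dot c_1&=\frac{i\Omega_D^2}{4\tilde D}c_1-\frac i2\Omega_Du .\label{eq:c}
\end{align}
The first equation integrates to
\begin{align}
u(t)={}&e^{-i\tilde D(t-t_0)}u(t_0)\nonumber\\
&+\frac1{2\tilde D}\int_{t_0}^te^{-i\tilde D(t-s)}\frac{\ud}{\ud s}(\Omega_Dc_1)\ud s .\label{eq:duh}
\end{align}
Since $|c_1|,|c_r|\le1$, the last term is $O(\mu)$. If $u(t_0)=O(\mu)$, then $c_r$ and $\dot c_1$ are $O(\mu)$, and the derivative under the integral is $\dot\Omega_Dc_1+O(\mu)$. Integrating $\dot\Omega_Dc_1$ by parts shows that the last term is in fact $O(\mu^2)$.

Suppose first that the helper does not decay during the pulse. Then $u(0)=0$ gives $u=O(\mu^2)$ throughout, and $c_r(\tau)=O(\mu^2)$. The balance of probability reads
\begin{align}
|c_1(\tau)|^2&=1-\Gamma\int_0^\tau|c_r|^2\ud t-|c_r(\tau)|^2\nonumber\\
&=1-\Gamma I(\tau)/D^2+O(\mu^4).
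\end{align}
For the phase, we multiply Eq.~\eqref{eq:u} by $\Omega_D$ and integrate by parts:
\begin{equation}
\int_0^\tau\!\Omega_Du\ud t=-\frac i{\tilde D}\int_0^\tau\!\dot\Omega_Du\ud t-\frac i{4\tilde D^2}\int_0^\tau\!\Omega_D^2\dot c_1\ud t .
\end{equation}
The right-hand side is $O(\mu^3)$. The integrating factor of Eq.~\eqref{eq:c} is $1+O(\mu)$, so $\arg c_1(\tau)=I(\tau)/D+O(\mu^3)$. The Doppler shift changes $1/D$ by $O(\mu^{5/2})$.

Now suppose that the excited helper decays at time $t_0$. The detuning drops by $V$, and $u$ jumps to $\Omega_D(t_0)c_1/2\Lambda+O(\mu^2)$. By Eq.~\eqref{eq:duh} this term survives to the end, so that $|c_r(\tau)|=\Omega_D(t_0)/2\Lambda+O(\mu^2)$. Because it oscillates, one integration by parts shows that it contributes only $O(\mu^2)$ to $c_1$.

After each pulse we discard the Rydberg population of the data atoms and multiply $\ket1$ by $e^{-iI(\tau)/\Delta}$. The net effect is a factor $\lambda$ on $\ket1$. With the helper unexcited ($b=0$) or excited ($b=1$) throughout,
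\begin{gather}
|\lambda|^2=1-\theta\gamma_b+O(\mu^4),\quad \arg\lambda=-b\theta+O(\mu^{5/2}),\nonumber\\
\gamma_0=\frac\Gamma V+\frac\Gamma\Delta,\qquad \gamma_1=\frac\Gamma V-\frac\Gamma{\Delta+V}.\label{eq:step}
\end{gather}
If the helper decays at $t_0$, then with $h=I(t_0)/I(\tau)$,
\begin{gather}
|\lambda|^2=1-\frac{\Omega_D(t_0)^2}{4\Lambda^2}+O(\mu^3),\nonumber\\
\arg\lambda=-h\theta+O(\mu^2).\label{eq:jump}
\end{gather}
Loss of the helper just before or just after the pulse is included as $t_0=0$ or $t_0=\tau$.

\subsection{Gate operation in full}

By rotating the data atoms before and after a pulse, we can apply it to any unit vector $\ket\chi$ in the span of $\ket1$ and $\ket a$. Ideally, nothing then happens in branch 0, and $G(\chi,\theta)=\exp(-i\theta\ket\chi\bra\chi)$ acts on each data atom in branch 1. The level $\ket0$ is untouched.

We call a finite list of blocks $(\chi_l,\Theta_l)$, with $\Theta_l>0$, a \emph{programme} if it has two properties. The operators $G(\chi_l,\Theta_l)$, applied in order, take $\ket1$ to $-\ket1$. The vector $\ket\psi$ that enters block $l$ satisfies
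\begin{equation}
|\bracket{\chi_l}{\psi}|^2=|\bracket{\chi_l}{1}|^2=:w_l .
\end{equation}
The total angle of the programme is $\Theta=\sum_l\Theta_l$, and its cost is $L=\sum_lw_l\Theta_l$. The simplest one is the single block $(\ket1,\pi)$, with $L=\Theta=\pi$. The programme stays fixed as $\mu\to0$, and implied constants may depend on it and on $k,v,c,d$.

We cut every block into equal steps with angles obeying Eq.~\eqref{eq:regime}. This gives $M\le2\Theta/c\mu$ steps. Each step has two halves, first $b=0$ and then $b=1$:
\begin{enumerate}
\item Drive the helper from $\ket b$ to $\ket r$ with a square $\pi$ pulse, and discard what remains in $\ket b$. For $b=0$, swap $\ket0$ and $\ket1$ around the whole half.
\item Wait for a time $\tau$. If $b=1$, apply the data pulse during this time.
\item Return the helper to $\ket b$ with an identical $\pi$ pulse, discard what remains in $\ket r$, and check the helper.
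\end{enumerate}
If all checks are passed, the attempt succeeds and we finish as in Eq.~\eqref{eq:zz}. A failed check in half $b$ identifies the branch as $b$. For $b=0$ the data need no rotation. For $b=1$ we undo the ideal branch-1 evolution up to the \emph{middle} of the current step. We then start again with a new helper. At the end of every attempt we discard the level $\ket a$.

The two halves form an echo, an idea used against detuning errors in \cite{Mitra,Jia}. In each step both branches are multiplied by the same amplitude, $U^2e^{-(\Gamma/2+i\delta_H)\tau}$, where $U$ is the transfer amplitude of a $\pi$ pulse. The helper therefore keeps its coherence exactly. The damped Rabi formula gives
\begin{equation}
|U|^2=1-\frac{\pi\Gamma}{2\Omega}-\frac{\delta_H^2}{\Omega^2}+O(\mu^2).
\end{equation}
An attempt thus succeeds with probability $P=e^{-x}$, where
\begin{equation}\label{eq:x}
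x=\frac{32\,\Theta\,\Gamma\Lambda}{3\Omega^2}+M\left(\frac{\pi\Gamma}{\Omega}+\frac{2\delta_H^2}{\Omega^2}\right)+O(\mu).
\end{equation}
This is bounded as $\mu\to0$, so the mean number of attempts stays finite.

Three further facts will be needed. The failure probabilities do not depend on the data, since the data are unexcited whenever the helper is driven. Half of the failures occur in each branch. Finally, the probability density for the helper to decay during a data pulse is at most $\Gamma/2$.

\section{Optimisation of the gate}\label{sec:opt}

\subsection{Gate error}

Only histories in which no data atom is lost contribute to $F$. For these, the Kraus operator of an attempt is diagonal in the computational basis $m\in\{00,01,10,11\}$. We divide it by the ideal operator, which is proportional to $\mathrm{CZ}$ after a success and to the identity after a failure, and call the entries $\kappa(m)$. Let $1-\sigma_{mm'}$ and $1-\rho_{mm'}$ be the means of $\kappa(m)\kappa(m')^*$ over successes and over failures. Summing over the number of failed attempts gives exactly
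\begin{equation}\label{eq:series}
F=\frac1{16}\sum_{m,m'}\frac{1-\sigma_{mm'}}{1+(e^x-1)\rho_{mm'}} .
\end{equation}

We now follow one data atom that starts in $\ket1$. By Eq.~\eqref{eq:step}, after any number of the $O(1/\mu)$ steps its state differs from the ideal one by $O(\mu^{3/2})$. Each step removes a probability $w_l\theta\gamma_b+O(\mu^4)$, so the whole programme removes $L\gamma_b+O(\mu^3)$. Let $\ket\varphi$ be the state after the ideal evolution has been undone, and let $\beta=\bracket1\varphi$. We use the identity
\begin{equation}\label{eq:id}
1-\mathrm{Re}\,\beta=\tfrac12\bigl(1-\|\varphi\|^2\bigr)+\tfrac12\bigl\|\ket\varphi-\ket1\bigr\|^2 .
\end{equation}

\emph{Successes.} In branch $b$, Eq.~\eqref{eq:id} gives $\mathrm{Re}\,\beta=1-L\gamma_b/2+O(\mu^3)$, while $\mathrm{Im}\,\beta=O(\mu^{3/2})$. Let $\kappa_b(m)$ be the product of these amplitudes over the $|m|$ atoms that are in $\ket1$. The two outcomes in Eq.~\eqref{eq:zz} have equal weight and give
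\begin{equation}
\kappa=\tfrac12(\kappa_0+\kappa_1)\pm\tfrac i2(-1)^{|m|}(\kappa_1-\kappa_0).
\end{equation}
The second term is $O(\mu^{3/2})$ and cancels to first order between the outcomes. Hence $\sigma_{mm'}=O(\mu^{3/2})$, and its average over $m,m'$ is
\begin{equation}\label{eq:sigma}
\bar\sigma=\tfrac12L(\gamma_0+\gamma_1)+O(\mu^3).
\end{equation}

\emph{Failures.} A failure in branch 1 leaves an uncorrected angle $y=\theta(h-\frac12)$, so that
\begin{gather}
\beta=1-iw_ly+O(\mu^{3/2}),\nonumber\\
\bigl\|\ket\varphi-\ket1\bigr\|^2=w_ly^2+O(\mu^{5/2}).
\end{gather}
In branch 0 the same holds with $y=0$. Within a step, the failure probabilities of the two $\pi$ pulses agree up to a relative correction $O(\mu)$. The decay density in between is constant to the same accuracy, and the data pulse is symmetric in time. The mean of $y$ is therefore $O(\mu^2)$, and $\rho_{mm'}=O(\mu^{3/2})$.

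The average $\bar\rho$ is the mean of $1-|1+\beta_A|^2|1+\beta_B|^2/16$ over failures. We use $1-|1+\beta|^2/4=1-\mathrm{Re}\,\beta-|1-\beta|^2/4$, together with Eqs.~\eqref{eq:jump} and \eqref{eq:id}. A failure in branch $b$ then contributes at most
\begin{equation}
L\gamma_b+b\,w_l\frac{\Omega_D(t_0)^2}{4\Lambda^2}+\Bigl(w_l-\frac{w_l^2}2\Bigr)y^2+O(\mu^{5/2}).
\end{equation}
The third term vanishes for $b=0$ and is at most $\theta_{\max}^2/8$ for $b=1$, where $\theta_{\max}$ is the largest step angle. The second term, integrated against a density of at most $\Gamma/2$ and summed over the steps, is at most $\Gamma L/2\Lambda$. Thus
\begin{equation}\label{eq:rho}
\bar\rho\le\frac{L(\gamma_0+\gamma_1)}2+\frac{\Gamma L}{2\Lambda(1-P)}+\frac{\theta_{\max}^2}{16}+O(\mu^{5/2}).
\end{equation}

Expanding Eq.~\eqref{eq:series} gives $\epsilon=\bar\sigma+(e^x-1)\bar\rho+O(\mu^3)$. Since $\gamma_0+\gamma_1=2\Gamma/V+\Gamma/\Lambda$, we arrive at
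\begin{equation}\label{eq:main}
\epsilon\le e^xL\left(\frac\Gamma V+\frac\Gamma\Lambda\right)+(e^x-1)\frac{\theta_{\max}^2}{16}+O(\mu^{5/2}).
\end{equation}

\subsection{Optimising the programme}

The cost $L=\pi$ can be lowered by using $\ket a$. Let $z=\bracket1\psi$ be the overlap of the ideal states in the two branches, which must go from $1$ to $-1$. The simplest programme moves $z$ along a half circle. We instead move it close to the diameter, in the spirit of the straight-line construction for quantum queries in \cite{Belovs}.

Fix $0<\eta<\pi/2$. The first block has $\ket\chi=(\ket1+\ket a)/\sqrt2$ and angle $\eta$. It costs $\eta/2$ and gives $z=(1+e^{-i\eta})/2$.

For a subsequent block of angle $\vartheta\le\eta$, we choose $\ket\chi$ orthogonal to $\ket\psi+ie^{i\vartheta/2}\ket1$. Then $\bracket\chi\psi=-ie^{i\vartheta/2}\bracket\chi1$, so both branches have the same weight
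\begin{equation}
w=\frac{1-|z|^2}{\|\ket\psi+ie^{i\vartheta/2}\ket1\|^2}\ge\frac{1-|z|^2}4 .
\end{equation}
The block changes $z$ by
\begin{equation}
(e^{-i\vartheta}-1)\bracket1\chi\bracket\chi\psi=-2w\sin(\vartheta/2).
\end{equation}
We use such blocks to move $z$ horizontally to $-(1+e^{i\eta})/2$. On this segment $|z|\le\cos(\eta/2)$, so $w$ is bounded away from zero. Finitely many blocks of angle $\eta$ therefore suffice, followed by one whose angle is fixed by continuity so as to land on the end point. The segment has length $2\cos^2(\eta/2)$, and the cost per unit length is at most $\eta/[2\sin(\eta/2)]$. These blocks together cost at most 2.

At the end point, normalisation fixes $\ket\psi$ up to the phase of its $\ket a$ component. It therefore equals $-G(\chi,-\eta)\ket1$ for $\ket\chi=(\ket1+e^{i\phi}\ket a)/\sqrt2$ and a suitable $\phi$. A last block $(\chi,\eta)$ reaches $-\ket1$ at cost $\eta/2$. For every $\eta$ we thus have a programme with
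\begin{equation}\label{eq:L}
L\le2+\eta .
\end{equation}

\subsection{Optimising the parameters}

We take the atoms to be at rest. First let $V\ge\Omega^2/\Gamma$, which includes perfect blockade. Choose the simplest programme, $k=32\pi/3$ and $M=\lceil\pi/25\mu\rceil$ equal steps. Then $x=1+\pi^2/25+O(\mu)$, and Eq.~\eqref{eq:main} gives
\begin{equation}\label{eq:quad}
\epsilon\le13\,\frac\Gamma V+550\,\frac{\Gamma^2}{\Omega^2}+O(\mu^{5/2}).
\end{equation}
If $V<\Omega^2/\Gamma$, we lower the Rabi frequency to $\sqrt{\Gamma V}$, and the same formula gives $\epsilon=O(\Gamma/V)$. This proves Eq.~\eqref{eq:res1} whenever $\Gamma/\Omega$ and $\Gamma/V$ are small.

For the sharp constant, fix a number $K$ and lower the Rabi frequency until $\Omega^2=K\Gamma V$. Take $v=1/K$ and $k=c=\sqrt K$. Then $\Lambda=\sqrt K\,V$, $\theta_{\max}^2\le\Gamma/V$ and $x\le17\Theta/\sqrt K+O(\mu)$. As $\Gamma/V\to0$,
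\begin{equation}
\frac{V\epsilon}{\Gamma}\le e^xL\Bigl(1+\frac1{\sqrt K}\Bigr)+\frac{e^x-1}{16}+o(1).
\end{equation}
We choose the programme of Eq.~\eqref{eq:L} first, and then $K$ large. It follows that for every $\eta$ there is a $K$ such that $\epsilon\le(2+2\eta)\Gamma/V$ whenever $\Omega^2\ge K\Gamma V$ and $\Gamma/V$ is small enough. This is the upper bound in Eq.~\eqref{eq:res2}.

\subsection{Lower bound with a helper}\label{sec:lower}

We now allow arbitrary pulses, detunings, auxiliary long-lived levels, measurements and feed-forward, with no limit on $\Omega$. Helpers start uncorrelated with the data, and one interacts at a time. Like \cite{Wesenberg,Doultsinos}, we compare the rate of entanglement with the Rydberg population. Here only the population of the data atoms may be counted, and measurements must be included.

Resolve the evolution into records $\omega$ that list all measurement results and jumps. Each record with no data loss has an unnormalised pure state $\psi_\omega$ of the atoms and references. Since decay of a data atom is an error,
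\begin{equation}\label{eq:E}
\epsilon\ge\Gamma E,\qquad E=\int\sum_\omega\bra{\psi_\omega}n_A+n_B\ket{\psi_\omega}\ud t .
\end{equation}
Let $q(\psi)$ be the squared distance from $\psi$ to the nearest vector $\varphi$ that is a product across the cut between $AA'$ and everything else. This is a standard entanglement monotone \cite{Vidal}. The vector $\varphi$ is the largest Schmidt term, and we write $\xi=\psi-\varphi$. The Schmidt vectors are orthogonal, so for a projector $n$ on either side of the cut,
\begin{equation}\label{eq:orth}
\|n\varphi\|^2+\|n\xi\|^2=\bra\psi n\ket\psi .
\end{equation}

Put $Q_A=\sum_\omega q(\psi_\omega)$, which is initially zero. If operators $J_i$ act on one side of the cut and $\sum_iJ_i^\dagger J_i\le1$, then each $J_i\varphi$ is a product vector and
\begin{equation}
\sum_iq(J_i\psi)\le\sum_i\|J_i\xi\|^2\le q(\psi).
\end{equation}
Lasers, decays, measurements and the $B$--$H$ interaction therefore cannot increase $Q_A$. Up to a local term, what remains is $W=Vn_A(n_H-\frac12)$. In a time $\ud t$ it raises $q$ by at most $2\,\mathrm{Im}\bra\xi W\ket\psi\ud t$. As $\bra\xi W\ket\xi$ is real, Eq.~\eqref{eq:orth} gives
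\begin{equation}
\dot q\le V\|n_A\xi\|\,\|n_A\varphi\|\le\tfrac12V\bra\psi n_A\ket\psi .
\end{equation}
Adding the same bound for $B$, we find $Q_A+Q_B\le VE/2$ at the end of the gate.

Let $\Pi$ project onto $\ket\Phi$. This state has two equal Schmidt coefficients, so $\sum_\omega q(\Pi\psi_\omega)=F/2$. Also $\sum_\omega\|(1-\Pi)\psi_\omega\|^2\le\epsilon$. Because $\sqrt q$ is the distance to a set, the triangle inequality gives $\sqrt{Q_A}\ge\sqrt{F/2}-\sqrt\epsilon$. Hence
\begin{equation}\label{eq:Q}
2Q_A\ge1-2\sqrt{2\epsilon},
\end{equation}
and likewise for $B$. With Eq.~\eqref{eq:E} this yields $\epsilon\ge(2\Gamma/V)(1-2\sqrt{2\epsilon})$. Either $\epsilon\ge2\Gamma/V$, or we may insert $\epsilon<2\Gamma/V$ under the root. In both cases
\begin{equation}\label{eq:low1}
\epsilon\ge\frac{2\Gamma}V\left(1-4\sqrt{\frac\Gamma V}\right),
\end{equation}
which completes the proof of Eq.~\eqref{eq:res2}.

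\subsection{Lower bound for two atoms}

The bound of \cite{Zhao} assumes a global drive and no measurements. To show that the third atom is necessary, we remove the helper and keep all the other freedoms. The Rabi frequencies are at most $\Omega$, and the interaction is any real, time-dependent multiple of $N=n_An_B$.

We apply the previous argument to $\tilde\psi=(1-N)\psi$. The interaction does not act on this vector. The free operations, and the damping that accompanies decay, are local and commute with $N$, so they cannot increase $\sum_\omega q(\tilde\psi_\omega)$. Under the laser Hamiltonian $H_L$,
\begin{equation}
i\frac{\ud\tilde\psi}{\ud t}=H_L\tilde\psi-NH_L\tilde\psi+(1-N)H_LN\psi .
\end{equation}
The first term is local and leaves $q$ unchanged. Let $\nu$ and $\tilde\nu$ be the expectation values of $n_A+n_B$ in $\psi$ and $\tilde\psi$, so that $\nu-\tilde\nu=2\|N\psi\|^2$. Let $\xi$ now belong to $\tilde\psi$. Equation~\eqref{eq:orth} gives $\bra\xi n_A+n_B\ket\xi\le\tilde\nu$, and so $\|N\xi\|^2\le\tilde\nu/2$.

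The operator $NH_L(1-N)$ acts only on singly excited states, and its norm is at most $\Omega/\sqrt2$. Therefore
\begin{align}
\dot q&\le2|\bra\xi NH_L\ket{\tilde\psi}|+2|\bra\xi(1-N)H_LN\ket\psi|\nonumber\\
&\le\Omega\Bigl[\tilde\nu+\sqrt{\tilde\nu(\nu-\tilde\nu)}\Bigr]\le\frac{1+\sqrt2}2\,\Omega\nu .
\end{align}
Equation~\eqref{eq:Q} still holds because $\Pi N=0$. Combining it with Eq.~\eqref{eq:E}, and treating the cases $\epsilon\ge\Gamma/2\Omega$ and $\epsilon<\Gamma/2\Omega$ as before, we obtain
\begin{equation}\label{eq:low2}
\epsilon\ge(\sqrt2-1)\frac\Gamma\Omega\left(1-2\sqrt{\frac\Gamma\Omega}\right).
\end{equation}
No choice of interaction, addressing or measurement gives two atoms the scaling of Eq.~\eqref{eq:res1}.

\section{Experimental considerations}\label{sec:exp}

\subsection{Typical parameters}

Table~\ref{tab:par} evaluates the explicit terms of Eqs.~\eqref{eq:x} and \eqref{eq:main} for the simplest programme. The first column takes the Rydberg decay rate and the interaction at $3\,\mu$m from \cite{Mueller}, with a direct drive. The second has a $100\,\mu$s lifetime and a stronger interaction. These are leading-order values and not simulations, and we have not bounded the remainder numerically. They are smaller than the two-atom limit by factors of about 4 and 18.

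\begin{table}[tb]
\begin{tabular}{@{}lcc@{}}
$\Omega/2\pi$ & 10 MHz & 10 MHz\\
$\Gamma/2\pi$ & 4.8 kHz & 1.59 kHz\\
$V/2\pi$ & 118 MHz & 1 GHz\\ \hline
$\Lambda/V$ & 2 & 1\\
$M$ & 100 & 300\\
$\tau$ & 126 ns & 178 ns\\
Mean number of attempts & 1.7 & 2.0\\ \hline
Two-atom limit \cite{Zhao} & $1.4\cdot10^{-3}$ & $4.7\cdot10^{-4}$\\
Equation \eqref{eq:main} & $3.7\cdot10^{-4}$ & $2.7\cdot10^{-5}$
\end{tabular}
\caption{Leading-order gate errors for atoms at rest, with $L=\Theta=\pi$.}
\label{tab:par}
\end{table}

\subsection{Atomic motion}

As in \cite{Mueller}, we treat the atoms as moving freely through the light field. Equation~\eqref{eq:main} already includes Doppler shifts up to $d\sqrt{\Gamma\Omega}$. The shift of the helper enters only through $x$, because the echo and the discards turn it into detected failures. The shifts of the data atoms enter only the remainder, because they compete with $\Delta$ and not with $\Omega$. Motion of this size therefore leaves the quadratic scaling intact.

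For $^{87}$Rb at $75\,\mu$K, excited at 297 nm, the typical shift is $1.8\cdot10^6\,\mathrm{s}^{-1}$. In the first column of Table~\ref{tab:par} this corresponds to $d\approx1.3$ and adds $0.16$ to $x$. The data atoms acquire phases of about $\delta_jL\gamma_0/\Gamma$, from which we estimate a further error of order $10^{-4}$.

\subsection{Limitations}\label{sec:limits}

An interaction $V_{AB}\ge0$ between the data atoms can be accommodated. We run each step first for $A$ and then for $B$, so that they are never excited together. The derivation of Eq.~\eqref{eq:main} then holds with $x$ doubled. In Eq.~\eqref{eq:low1}, $V$ is replaced by $V+V_{AB}$.

The other assumptions are more demanding. The gate is slow, with a duration comparable to the Rydberg lifetime, and it needs hundreds of checks. These must preserve the coherence of the helper, and its velocity must be the same in the two halves of a step. Every decay of the helper must be detected and must end its interaction. Decays back into $\ket0$ or $\ket1$, or into neighbouring Rydberg levels, fall outside the sink model and would have to be very rare.

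We have also taken $V$ to be known and constant, as do the bounds of \cite{Doultsinos,Norrell}. A relative change in $V$ alters $\theta$ by a fraction $\Delta/(\Delta+V)$ of that change, so only the regime $V\gg\Delta$ tolerates fluctuations in position. Finally, Sec.~\ref{sec:pulse} assumes that a data atom can be lost only through $\ket r$, which excludes scattering from an intermediate level.

\section{Conclusion}\label{sec:conc}

We have constructed a deterministic \textsc{cz} gate in which a replaceable helper atom takes over most of the Rydberg decay. In perfect blockade its error is of order $\Gamma^2/\Omega^2$, while every two-atom protocol has an error of at least order $\Gamma/\Omega$. At finite interaction it attains the optimal error $2\Gamma/V$, for which a Rabi frequency well above $\sqrt{\Gamma V}$ is enough. Doppler shifts of order $\sqrt{\Gamma\Omega}$ do not change these scalings.

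We have not shown that the term $\Gamma^2/\Omega^2$ is optimal when $\Omega^2\ll\Gamma V$, and several helpers might lower it further. It would also be useful to find programmes that are insensitive to $V$, and a version of the gate that tolerates undetected errors of the helper.

\end{document}
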